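# IIB solutions with N > 24 Killing spinors preserve 28 or 32 supersymmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the IIB supergravity backgrounds with more than 24 Killing spinors. Each is either maximally supersymmetric, or has exactly 28 Killing spinors and is locally the plane wave of Bena and Roiban. In particular $N=25,26,27$ do not occur, even for discrete quotients, as conjectured by Gran, Gutowski and Papadopoulos. The bound 24 is sharp. The main step is to show that $N>24$ forces the spacetime to be locally symmetric with parallel fluxes. The same method shows that a IIA background with $N>24$ is either flat or locally Michelson's $N=26$ plane wave.

## 1. Introduction

Supergravity backgrounds with a large number $N$ of Killing spinors are very rigid. The maximally supersymmetric IIB solutions are locally $\mathbb R^{9,1}$, $AdS_5\times S^5$ or the plane wave of [1], as shown in [2]. Gran, Gutowski, Papadopoulos and Roest excluded $N=31$ [3], and then proved that $N>28$ implies maximal supersymmetry [4].

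The strongest IIB result so far is that of Gran, Gutowski and Papadopoulos [5]. With computer assistance, they showed that every $N=28$ background is locally the plane wave of [6], see also [7]. They left $N=25,26,27$ open and proposed that no such solutions exist. Backgrounds in this range are known to be locally homogeneous [8, 9].

Less is known in the other maximal theories. In IIA supergravity $N=31$ has been excluded [10] and there is a plane wave with $N=26$ [7]; see [11] for a review. In eleven dimensions $N\geq30$ implies maximal supersymmetry [12], and the threshold has been lowered to $N>26$ for certain four-forms of small rank [13].

In this paper we determine all type II backgrounds with $N>24$. A background is a connected solution of the field equations and Bianchi identities. It need not be complete or simply connected. The results are as follows.

**IIB.** *A IIB background with $N>24$ has constant scalars and is locally isometric, together with its fluxes, either to the maximally supersymmetric $AdS_5\times S^5$ solution or to*

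$$
\begin{aligned}
ds^2&=2dx^+dx^--\big(h^2+\tfrac14\ell^2\big)\,x^ix^i\,(dx^+)^2+dx^idx^i~,\\
G&=\ell e^{i\beta}\,dx^+\wedge(dx^{12}+dx^{34}+dx^{56}+dx^{78})~,\\
F&=h\,dx^+\wedge(dx^{1234}-dx^{5678})~,
\end{aligned}\tag{1.1}
$$

*where $h,\ell,\beta$ are real constants. Moreover $N=32$ if $G=0$, and $N=28$ if $G\neq0$.*

**IIA.** *A IIA background with $N>24$, with or without Romans mass, either is flat with vanishing fluxes and $N=32$, or is locally the plane wave of [7] and has $N=26$.*

These solutions are all known. What is new is that the list is complete down to $N=25$. It cannot be complete any further, since both theories have other plane waves with $N=24$ [6]. The classifications of [2, 4, 5] are not used in the proof.

The method of [4, 5] puts the normals to the Killing spinors in canonical form, which becomes harder as their number grows. We use only a dimension count. If $N>24$, then at any point and for any angle $\theta$, at least nine independent Killing spinors equal $e^{i\theta}$ times a Majorana-Weyl spinor. By a lemma of [9], their Killing vector bilinears span the tangent space. The derivatives of these bilinears do not involve $F$, and they change sign under $\theta\to\theta+\pi/2$. Sums of the two families of Killing vectors show that the spacetime is locally symmetric. Differences give enough isotropy to determine $G$. The supercovariant curvature is then controlled by an eigenvalue count in eight dimensions.

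The plan is the following. Section two establishes local symmetry, and section three solves the algebraic Killing spinor equation. Section four treats the supercovariant curvature and the Einstein equation. Sections five and six give the local classification for IIB and IIA, respectively. Section seven deals with discrete quotients, and section eight contains our conclusions.

## 2. Killing spinors and local symmetry

### 2.1 Conventions

The metric $g$ is mostly plus, and vectors are identified with one-forms. A $q$-form $\alpha$ acts on spinors as $\frac1{q!}\alpha_{A_1\dots A_q}\Gamma^{A_1\dots A_q}$, and juxtaposition denotes the Clifford product. Thus

$$
XY+YX=2g(X,Y)~,\qquad X\alpha-(-1)^q\alpha X=2\,\iota_X\alpha~.\tag{2.1}
$$

The inner product of $q$-forms includes a factor $1/q!$. The sign of the Riemann tensor is such that $R(X,Y,X,Y)>0$ on a sphere.

Let $\Delta^\pm$ be the real 16-dimensional Majorana-Weyl representations. The Majorana inner product $B$ pairs $\Delta^+$ with $\Delta^-$. We take it symmetric, with $B(X\psi,\chi)=B(\psi,X\chi)$, and extend it complex bilinearly. Then $B(\psi,\alpha\psi)=0$ for every three-form $\alpha$. We define the vector $\kappa(\psi)$ by $g(\kappa(\psi),X)=B(\psi,X\psi)$.

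We shall often choose null vectors $k,n$ with $g(k,n)=1$. Their orthogonal complement $\mathbb R^8$ is called transverse. Setting $\Sigma^\pm=\Delta^\pm\cap\ker n$, one has

$$
\Delta^\pm=\Sigma^\pm\oplus k\Sigma^\mp~,\qquad nk=2\ \text{ on }\Sigma^\pm~.\tag{2.2}
$$

The spaces $\Sigma^\pm$ are the two eight-dimensional spinor representations of $Spin(8)$. Their orthogonal sum carries a Euclidean inner product for which transverse vectors act symmetrically. We orient $\mathbb R^8$ so that $e^{1\dots8}=\pm1$ on $\Sigma^\pm$.

### 2.2 Killing vector bilinears

A IIB spinor $\epsilon$ takes values in $\Delta^+_{\mathbb C}$. Using (2.1), the Killing spinor equations (KSEs), in the normalization of [4, 5], are

$$
\mathcal D_X\epsilon=\nabla_X\epsilon+\Omega_X\epsilon=0~,\qquad \Omega_X\epsilon=\tfrac i4FX\epsilon+\tfrac1{16}(XG+2GX)\bar\epsilon~,\tag{2.3}
$$

$$
P\bar\epsilon+\tfrac14G\epsilon=0~.\tag{2.4}
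$$

Here $P$ and $G$ are the complex one- and three-form field strengths, and the bar is complex conjugation. The five-form $F$ is real, and its self-duality means that $F\Delta^+=0$. The connection $\nabla$ includes the $U(1)$ connection of the scalars.

A Killing spinor is determined by its value at a point $p$. These values therefore form a real $N$-dimensional subspace $W\subset\Delta^+_{\mathbb C}$. We need two known facts.

**(a)** *If $\epsilon,\epsilon'$ are Killing spinors, the vector field $K(\epsilon,\epsilon')$ defined by*

$$
g(K(\epsilon,\epsilon'),X)=\mathrm{Re}\,B(\bar\epsilon,X\epsilon')\tag{2.5}
$$

*is Killing and preserves the scalars and all field strengths.* See [8] and appendix D of [14].

**(b)** *If $E\subset\Delta^\pm$ has dimension at least nine, the vectors $\kappa(\psi)$, $\psi\in E$, span $\mathbb R^{9,1}$.* See section 3.3 of [9].

To see (b), suppose that $X\neq0$ is orthogonal to all these vectors. Then $E$ is isotropic for the symmetric form $B(\cdot,X\cdot)$. This form is non-degenerate if $X$ is not null, and semi-definite of rank eight if $X$ is null. In both cases isotropic subspaces have dimension at most eight.

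### 2.3 Local symmetry

From now on $N>24$. Fix a point $p$, and for each angle $\theta$ set

$$
E_\theta=\{\psi\in\Delta^+:\ e^{i\theta}\psi\in W\}~.
$$

Since $e^{i\theta}\Delta^+$ has real codimension 16 in $\Delta^+_{\mathbb C}$,

$$
\dim E_\theta\geq N-16\geq9~.\tag{2.6}
$$

For $\psi\in E_0$, pairing (2.4) with $\psi$ gives $P(\kappa(\psi))=0$. By (b), $P$ vanishes at $p$, and so everywhere because $p$ is arbitrary. The scalars are therefore constant. Locally we choose a gauge in which the $U(1)$ connection vanishes and $G$ is a constant linear combination of the two real three-form field strengths. Equation (2.4) becomes $G\epsilon=0$.

Let $\epsilon$ be the Killing spinor with $\epsilon(p)=e^{i\theta}\psi$, where $\psi\in E_\theta$. Then $G\psi=0$, so $GX\psi=2(\iota_XG)\psi$. At $p$, equation (2.3) reads

$$
\nabla_X\epsilon=-\tfrac i4e^{i\theta}FX\psi-\tfrac14e^{-i\theta}(\iota_XG)\psi~.
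$$

The Killing vector $K=K(\epsilon,\epsilon)$ has $K(p)=\kappa(\psi)$, and at $p$

$$
g(\nabla_XK,Y)=2\,\mathrm{Re}\,B(\bar\epsilon,Y\nabla_X\epsilon)
=-\tfrac12\mathrm{Re}\Big[iB(\psi,YFX\psi)+e^{-2i\theta}B\big(\psi,Y(\iota_XG)\psi\big)\Big]~.
$$

The first term in the bracket is imaginary, because $\psi$ and $F$ are real. In the second, the three-form part of $Y(\iota_XG)$ does not contribute. Hence

$$
g(\nabla_XK,Y)=-\tfrac12H_\theta(K,X,Y)\ \text{ at }p~,\qquad H_\theta=\mathrm{Re}\,(e^{-2i\theta}G)~.\tag{2.7}
$$

This relation is linear in $K$. By (a), (b) and (2.6), for every $V\in T_pM$ and every $\theta$ there is a Killing vector field $K_{V,\theta}$ which preserves the fluxes, equals $V$ at $p$ and satisfies (2.7).

Now $H_{\theta+\pi/2}=-H_\theta$. Therefore $K_V=\frac12(K_{V,0}+K_{V,\pi/2})$ satisfies

$$
K_V(p)=V~,\qquad \nabla K_V(p)=0~.\tag{2.8}
$$

At $p$ the Lie derivative along $K_V$ is just $\nabla_V$. As $p$ and $V$ are arbitrary, we conclude that

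$$
\nabla R=0~,\qquad\nabla F=0~,\qquad\nabla G=0~.\tag{2.9}
$$

Next let $\mathfrak h\subset\mathfrak{so}(T_pM)\cong\Lambda^2T_pM$ be the subalgebra which annihilates the Riemann tensor and the fluxes at $p$. Combinations of bilinears that vanish at $p$ give elements of $\mathfrak h$, an observation used in eleven dimensions in [13, 15]. The field $K_{V,\theta+\pi/2}-K_{V,\theta}$ vanishes at $p$ and has derivative $\iota_VH_\theta$ there. Thus

$$
\iota_VH_\theta\in\mathfrak h\qquad\text{for all }V\text{ and }\theta~.\tag{2.10}
$$

In summary, every $N>24$ background is locally symmetric with parallel fluxes. By Cartan's theorem it is determined locally by the values of $R$, $F$ and $G$ at one point, so the rest of the local analysis is linear algebra.

## 3. Algebraic Killing spinor equation

We now show that $G$ either vanishes or has the form given in (1.1).

### 3.1 Real three-forms

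Let $H\neq0$ be a real three-form on $\mathbb R^{9,1}$ with the following two properties:

- each $\iota_VH$, acting as an element of $\mathfrak{so}(9,1)$, annihilates $H$;
- the kernel of $H$ on $\Delta^+$ has dimension at least nine.

We claim that

$$
H=k\wedge\phi\tag{3.1}
$$

for a null vector $k$ and a transverse two-form $\phi$. The argument uses Lorentzian Lie algebras [16], as in the study of parallelisable backgrounds in [17].

The first property is the Jacobi identity for the bracket defined by $g([X,Y],Z)=H(X,Y,Z)$. So $\mathbb R^{9,1}$ becomes a Lie algebra with an invariant metric. The Clifford square of a three-form has only a scalar and a four-form part, and the Jacobi identity removes the latter. Hence $H^2=-|H|^2$. Since $H$ has a kernel, $|H|^2=0$.

Suppose that the metric is non-degenerate on every ideal. The Lie algebra is then an orthogonal sum of simple and one-dimensional ideals, exactly one of which is not positive definite. That ideal cannot be one-dimensional, as this would give $|H|^2>0$. So it is $\mathfrak{sl}(2,\mathbb R)$, the only simple Lie algebra with an invariant Lorentzian metric. Its complement is a compact Lie algebra of dimension seven. This cannot be semisimple, so it contains a central unit vector $z$.

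Write $H=H'+H''$, where $H'$ is a non-zero multiple of the volume form of $\mathfrak{sl}(2,\mathbb R)$ and $H''$ is supported on the complement. Let $y\in\mathfrak{sl}(2,\mathbb R)$ be a unit vector. The invertible element $yz$ preserves $\Delta^+$, anticommutes with $H'$ and commutes with $H''$. So $H''+H'$ and $H''-H'$ have kernels of equal dimension on $\Delta^+$. These kernels meet only in zero because $H'$ is invertible. Each has dimension at most eight, which contradicts the second property.

There is therefore a degenerate ideal $I$, and $I\cap I^\perp=\mathbb Rk$ is a null ideal. The two-form $\iota_kH=\mathrm{ad}_k$ has rank at most one, so it vanishes. Hence $H=k\wedge\phi+H_\perp$ with $\phi$ and $H_\perp$ transverse. Finally $|H_\perp|^2=|H|^2=0$, which proves (3.1).

Observe also that

$$
\langle\iota_XH,\iota_YH\rangle=|\phi|^2\,g(k,X)\,g(k,Y)~.\tag{3.2}
$$

So any element of $\mathfrak{so}(9,1)$ that annihilates $H$ annihilates $k$. In particular, if $H$ is the value of a parallel form, then

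$$
R(k,\cdot,\cdot,\cdot)=0~.\tag{3.3}
$$

### 3.2 The complex three-form

Suppose that $G=G_1+iG_2\neq0$. After a constant $U(1)$ transformation we may take $G_1\neq0$. Both $G_1=H_0$ and $G_2=H_{\pi/4}$ annihilate $E_0$ and satisfy (2.10). Section 3.1 gives $G_1=k\wedge\phi_1$, and $G_2=k'\wedge\phi_2$ if $G_2\neq0$.

Choose a transverse $x$ with $y=\iota_x\phi_1\neq0$. Then $k\wedge y=-\iota_xG_1$ lies in $\mathfrak h$, so it annihilates $k'$. This requires $g(k,k')=0$, so the null vectors $k$ and $k'$ are proportional. We can thus write

$$
G=k\wedge(\phi_1+i\phi_2)
$$

with $\phi_1,\phi_2$ transverse. Since $\phi_1=\iota_nG_1$ also lies in $\mathfrak h$, we have $[\phi_1,\phi_2]=0$.

Commuting skew-symmetric operators on the Euclidean space $\Sigma^+$ can be block diagonalized together. So $\phi_1+i\phi_2$ consists of four blocks, each a complex multiple of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Its rank equals the rank of $G$ on $\Delta^+_{\mathbb C}$. This is at most three, because $\ker G$ is a complex subspace containing $W$.

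As $\mathfrak{so}(8)$ acts faithfully on $\Sigma^+$, exactly one block is non-zero, and $\phi_1+i\phi_2$ is a phase times a real two-form $\phi$. We remove the phase by a constant $U(1)$ transformation.

In a suitable oriented frame $\phi=a_1e^{12}+a_2e^{34}+a_3e^{56}+a_4e^{78}$. Its eigenvalues on $\Sigma^\pm$ are $i\sum_j\sigma_ja_j$, where the signs $\sigma_j$ satisfy $\sigma_1\sigma_2\sigma_3\sigma_4=\pm1$. By reversing an even number of the $a_j$, we arrange that the only non-zero eigenvalues on $\Sigma^+$ are $\pm i\sum_ja_j$. The vanishing of the others gives $a_1=a_2=a_3=a_4$. We conclude that

$$
G=\ell\,k\wedge\omega~,\qquad\omega=e^{12}+e^{34}+e^{56}+e^{78}~,\qquad \ell\in\mathbb R~.\tag{3.4}
$$

The kernel of $\omega$ on $\Sigma^+$ has dimension six, and $\omega^2=-4$ on $\Sigma^-$.

## 4. Supercovariant curvature and the Einstein equation

Since the fluxes are parallel, the integrability condition of the gravitino KSE is

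$$
\mathcal R_{XY}\epsilon=\Big(\tfrac14R(X,Y,e_C,e_D)\Gamma^{CD}+[\Omega_X,\Omega_Y]\Big)\epsilon=0~.\tag{4.1}
$$

For a null pair $k,n$, define the symmetric endomorphism $A$ of $\mathbb R^8$ by $g(Ax,y)=R(n,x,n,y)$. The three results of this section will be used for both IIB and IIA.

### 4.1 An eigenvalue count

Let $L$ be an endomorphism of $\Sigma^\mp$. Suppose that

$$
(Ax)\chi=L\,x\chi\qquad\text{for all }x\in\mathbb R^8,\ \chi\in E'~,\tag{4.2}
$$

where $E'\subset\Sigma^\pm$ has dimension at least five. *Then $A=a\mathbf 1$ and $L=a\mathbf 1$ for some real $a$.*

Indeed, for a fixed non-zero $\chi\in E'$, the map $x\mapsto x\chi$ is an isomorphism $\mathbb R^8\to\Sigma^\mp$ which conjugates $A$ into $L$. If $Ax=ax$ with $x\neq0$, then $xE'$ lies in the $a$-eigenspace of $L$ and has dimension at least five. So every eigenvalue of $A$ has multiplicity at least five. In eight dimensions there can be only one such eigenvalue.

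### 4.2 Conformal flatness

When the three-form flux vanishes, the supercovariant curvature acts on Majorana-Weyl spinors as

$$
\mathcal R_{XY}=\tfrac14R(X,Y,e_C,e_D)\Gamma^{CD}+\mathcal FX\mathcal F'Y-\mathcal FY\mathcal F'X~,\tag{4.3}
$$

where $\mathcal F,\mathcal F'$ are real Clifford algebra elements of the same parity. Assume that the spacetime is locally symmetric with zero scalar curvature, and that all $\mathcal R_{XY}$ vanish on a subspace $E\subset\Delta^\pm$ of dimension at least 13. *Then one of the following holds.*

**(i)** *For some null pair $k,n$ and some real $a$, possibly zero, the only components of the Riemann tensor are $R(n,x,n,y)=a\,g(x,y)$, with $x,y$ transverse.*

**(ii)** *The spacetime is locally a product of two five-dimensional spaces of non-zero and opposite constant curvature.*

To prove this, take an arbitrary null pair. The space $E\cap\Sigma^\pm$ has dimension at least $13+8-16=5$. For $\chi$ in this space and $x$ transverse, $n\chi=0$ and $[n,\Gamma^{CD}]=2n^C\Gamma^D-2n^D\Gamma^C$ give

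$$
0=n\,\mathcal R_{nx}\chi=(Ax)\chi+n\mathcal Fn\mathcal F'\,x\chi~.\tag{4.4}
$$

This step is an algebraic counterpart of the fact that Penrose limits do not lose supersymmetry [18]. Equation (4.4) has the form (4.2), so

$$
A=a\mathbf 1~,\qquad -n\mathcal Fn\mathcal F'=a\mathbf 1\ \text{ on }\Sigma^\mp~,\tag{4.5}
$$

where $a$ depends on $n$.

The traceless part of $A$ is the component $C(n,x,n,y)$ of the Weyl tensor. It therefore vanishes for all null $n$ and all $x,y\perp n$. The Weyl tensors with this property form a proper Lorentz invariant subspace of an irreducible representation. Hence $C=0$.

The curvature operator is now $R(X,Y)=SX\wedge Y+X\wedge SY$, where $S=\frac18\mathrm{Ric}$ and $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. As $S$ is parallel,

$$
0=[R(X,Y),S]Z=g(S^2Y,Z)X-g(S^2X,Z)Y-g(Y,Z)S^2X+g(X,Z)S^2Y~.
$$

Tracing over $X$ gives $S^2=c\mathbf 1$ for a constant $c$. There are three possibilities.

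- If $c<0$, then $g(SX,SY)=c\,g(X,Y)$ reverses the signature $(9,1)$, which is impossible.
- If $c=0$, the image of $S$ is totally null, so $S=a\,k\otimes k$ with $k$ null. This is case (i).
- If $c>0$, the eigenspaces of $S$ are orthogonal and parallel. Both have dimension five because $S$ is traceless, and their curvatures are $\pm2\sqrt c$. This is case (ii).

### 4.3 Null fluxes

A real form $\alpha$ enters the Einstein equation through

$$
T_\alpha(X,Y)=\langle\iota_X\alpha,\iota_Y\alpha\rangle-\tfrac12g(X,Y)|\alpha|^2~.
$$

Write $\alpha=k\wedge\alpha_1+\alpha_2+k\wedge n\wedge\alpha_3+n\wedge\alpha_4$ with the $\alpha_j$ transverse. Then

$$
T_\alpha(k,k)=|\alpha_4|^2~,\qquad T_\alpha(k,n)=-\tfrac12\big(|\alpha_2|^2+|\alpha_3|^2\big)~.\tag{4.6}
$$

Consequently, *if $\sum_\alpha T_\alpha(k,\cdot)=0$ for a collection of real forms, then each of them equals $k\wedge\alpha_1$.*

## 5. IIB solutions

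For $P=0$ the IIB Einstein equation is

$$
\mathrm{Ric}(X,Y)=4T_F(X,Y)+\tfrac12\mathrm{Re}\,\langle\iota_XG,\iota_Y\bar G\rangle-\tfrac18g(X,Y)\langle G,\bar G\rangle~,\tag{5.1}
$$

where $|F|^2=0$ by self-duality. We first show that the background is either $AdS_5\times S^5$ or a plane wave, and then determine the plane waves.

### 5.1 Solutions with $G\neq0$

Here $G$ is given by (3.4). By (3.3), $\mathrm{Ric}(k,\cdot)=0$. Since $\iota_kG=0$ and $\langle G,\bar G\rangle=0$, equation (5.1) gives $T_F(k,\cdot)=0$. Section 4.3 then yields $F=k\wedge f$ for a transverse four-form $f$.

By (2.10), $\mathfrak h$ contains $\omega$, so $[\omega,f]=0$. As $\omega$ is non-degenerate, $\mathfrak h$ also contains $k\wedge y$ for every transverse $y$. Up to sign, this null rotation acts as

$$
n\mapsto y~,\qquad x\mapsto-g(x,y)k~,\qquad k\mapsto0~.
$$

Evaluate the invariance of $R$ on $(n,x_1,x_2,x_3)$ and on $(n,x_1,n,x_2)$, with $x_j$ transverse. Using (3.3), one finds

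$$
R(y,x_1,x_2,x_3)=0~,\qquad R(n,x_2,y,x_1)+R(n,x_1,y,x_2)=0~.
$$

The second equation makes $R(n,\cdot,\cdot,\cdot)$ totally skew on $\mathbb R^8$, so it vanishes there by the Bianchi identity. Only the components $R(n,x,n,y)=g(Ax,y)$ remain.

### 5.2 Solutions with $G=0$

The scalar curvature vanishes by (5.1), and $\mathcal R$ has the form (4.3) with $\mathcal F=-\mathcal F'=\frac14F$. It is real, so it annihilates the real and imaginary parts of the elements of $W$. These span a subspace of $\Delta^+$ of dimension at least 13, and section 4.2 applies.

In case (ii), the parallel five-forms are spanned by the volume forms of the two factors. Self-duality fixes $F$ up to scale, and (5.1) then gives the Freund-Rubin solution $AdS_5\times S^5$.

In case (i), $\mathrm{Ric}(k,\cdot)=0$, and section 4.3 again gives $F=k\wedge f$.

### 5.3 Plane waves

In all remaining cases the Riemann tensor is determined by $A$, and

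$$
G=\ell\,k\wedge\omega~,\qquad F=k\wedge f~,\qquad \ell\,[\omega,f]=0~,
$$

where $\ell$ may vanish. Self-duality gives $f\Sigma^+=0$. Clifford multiplication identifies such four-forms with the traceless symmetric endomorphisms of $\Sigma^-$.

Write a solution of $G\epsilon=0$ as $\epsilon=\chi+k\eta$, with $\chi\in\Sigma^+_{\mathbb C}$ and $\eta\in\Sigma^-_{\mathbb C}$. Then $\ell\omega\chi=\ell\omega\bar\chi=0$. Substituting in (2.3) and using (2.2), we obtain

$$
\Omega_k\epsilon=0~,\qquad\Omega_n\epsilon=k\,U\eta~,\qquad\Omega_x\epsilon=\tfrac12k\,U(x\chi)~,\qquad U\eta:=\tfrac i2f\eta+\tfrac\ell4\omega\bar\eta~.\tag{5.2}
$$

The antilinear terms in $U^2$ cancel because $\ell[\omega,f]=0$. This leaves $U^2=-\frac14(f^2+\ell^2)$. The only non-trivial component of (4.1) is therefore

$$
\mathcal R_{nx}\epsilon=\tfrac12k\Big[(Ax)\chi-\tfrac14(f^2+\ell^2)\,x\chi\Big]=0~.\tag{5.3}
$$

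As $\epsilon$ runs over $W$, the components $\chi$ fill a real space of dimension at least $N-16\geq9$. Equation (5.3) has real coefficients. So it holds for the real and imaginary parts of these $\chi$, which span at least five dimensions in $\Sigma^+$. By section 4.1, $f^2$ is a multiple of the identity on $\Sigma^-$, which we write as $4h^2$, and

$$
A=\big(h^2+\tfrac14\ell^2\big)\mathbf 1~.
$$

Being traceless, $f$ is either zero or has eigenvalues $\pm2h$, each of multiplicity four. If $\ell=0$, all such $f$ are conjugate under $Spin(8)$, which acts on $\Sigma^-$ as $SO(8)$. If $\ell\neq0$, then $f$ is Hermitian for the complex structure $\frac12\omega$ on $\Sigma^-\cong\mathbb C^4$. All such $f$ are conjugate under the $SU(4)$ that preserves $\omega$. In both cases we may take $f=h(e^{1234}-e^{5678})$.

The tensors $R$, $F$ and $G$ at $p$ now agree with those of (1.1), once the constant phase of $G$ is restored. By (2.9), the background is locally (1.1).

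Conversely, (5.2) and (5.3) show that for (1.1) the bundle $\ker G$ is preserved by $\mathcal D$ and is flat. Its real rank is $16+12=28$ if $\ell\neq0$, and 32 if $\ell=0$. This completes the local classification for IIB.

## 6. IIA solutions

### 6.1 Local symmetry

A IIA spinor is a pair $\epsilon_\pm\in\Delta^\pm$. We use the string frame KSEs of [19], with dilaton $\Phi$ and three-form $H$, and absorb a factor $e^\Phi/8$ in the RR field strengths $F_0,F_2,F_4$. Up to sign conventions for the fields, they are

$$
\nabla_X\epsilon_\pm\mp\tfrac14(\iota_XH)\epsilon_\pm+\mathcal F_\pm X\epsilon_\mp=0~,\qquad\mathcal F_\pm=F_0\pm F_2+F_4~,\tag{6.1}
$$

$$
\big(\tfrac12d\Phi\mp\tfrac14H\big)\epsilon_\pm+(5F_0\pm3F_2+F_4)\epsilon_\mp=0~.\tag{6.2}
$$

The bilinear defined by

$$
g(K(\epsilon,\epsilon'),X)=B(\epsilon_+,X\epsilon'_+)-B(\epsilon_-,X\epsilon'_-)\tag{6.3}
$$

is Killing and preserves all the fields, also when $F_0\neq0$ [20].

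Let $N>24$, and let $W$ again be the space of values of the Killing spinors at $p$. Both $W\cap\Delta^+$ and $W\cap\Delta^-$ have dimension at least nine. For $\psi$ in either space, (6.2) gives $d\Phi(\kappa(\psi))=0$. So $\Phi$ is constant by (b), and then $H\psi=0$.

If $\epsilon(p)=\psi\in\Delta^\pm$, the RR fields drop out of the derivative of $K=K(\epsilon,\epsilon)$ at $p$, and

$$
K(p)=\pm\kappa(\psi)~,\qquad g(\nabla_XK,Y)=\tfrac12B\big(\psi,Y(\iota_XH)\psi\big)=\pm\tfrac12H(K,X,Y)~.
$$

The two chiralities thus play the roles of $\theta$ and $\theta+\pi/2$ in section 2.3. Taking sums and differences as before, we obtain Killing vectors satisfying (2.8). The Riemann tensor and all fluxes are parallel, and $\iota_VH\in\mathfrak h$ for all $V$.

For constant $\Phi$, the Einstein and dilaton equations are

$$
\mathrm{Ric}(X,Y)=\tfrac12\langle\iota_XH,\iota_YH\rangle+32\sum_{q=0,2,4}T_{F_q}(X,Y)~,\qquad\mathrm{tr}\,\mathrm{Ric}=\tfrac12|H|^2~.\tag{6.4}
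$$

### 6.2 Vanishing of $H$

Suppose that $H\neq0$. Section 3.1 gives $H=k\wedge\phi$ and $\mathrm{Ric}(k,\cdot)=0$. By (6.4) and section 4.3,

$$
F_0=0~,\qquad F_2=k\wedge f_1~,\qquad F_4=k\wedge f_3~,\tag{6.5}
$$

with $f_1,f_3$ transverse. These commute with $\phi$, because $\phi=\iota_nH\in\mathfrak h$.

Let $\chi_\pm\in\Sigma^\pm$ be the components of a Killing spinor at $p$ in the decomposition (2.2). Equation (6.2) becomes

$$
\phi\chi_\pm=4(3f_1\pm f_3)\chi_\mp~.\tag{6.6}
$$

Since the fluxes are parallel, $\nabla_n\epsilon$ also solves (6.2). By (6.1), its components in $\Sigma^\pm$ are $\pm\frac14\phi\chi_\pm$. Substituting them in (6.6) gives

$$
\phi^2\chi_\pm=-4(3f_1\pm f_3)\phi\chi_\mp=-\phi^2\chi_\pm~.
$$

As $\phi$ is skew-symmetric, $\phi\chi_\pm=0$. So $\ker\phi$ has dimension at least $N-16\geq9$ in the 16-dimensional space $\Sigma^+\oplus\Sigma^-$.

For every transverse $x\neq0$ there is then a spinor $\chi\neq0$ with both $\chi$ and $x\chi$ in $\ker\phi$. By (2.1), $(\iota_x\phi)\chi=0$, and so $\iota_x\phi=0$. This contradicts $\phi\neq0$. Hence $H=0$.

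### 6.3 Solutions with $H=0$

The scalar curvature now vanishes. The supercovariant curvature preserves chirality, and on $\Delta^\pm$ it has the form (4.3) with $(\mathcal F,\mathcal F')=(\mathcal F_\pm,\mathcal F_\mp)$. At least one of the projections of $W$ to $\Delta^\pm$ has dimension 13 or more, so section 4.2 applies.

In case (ii) there are no parallel two- or four-forms. Then (6.2) gives $F_0=0$, and (6.4) gives $\mathrm{Ric}=0$, a contradiction.

In case (i) the fluxes have the form (6.5), by section 4.3. If $a=0$, the spacetime is flat, and the $nn$ component of (6.4) shows that the fluxes vanish.

Suppose that $a\neq0$, and consider $f=f_1+f_3:\Sigma^+\to\Sigma^-$. Its transpose is $f_1-f_3$. Depending on the chirality, (4.5) reads $4ff^T=a\mathbf 1$ or $4f^Tf=a\mathbf 1$. Either way, $f$ is a non-zero multiple of an isometry. The algebraic KSE is

$$
(4f_1-f)\chi_+=0~,\qquad(4f_1-f)^T\chi_-=0~.
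$$

The two kernels have the same dimension $d$, and $N\leq16+2d$. So $d\geq5$, and in particular $f_1\neq0$.

The endomorphism $O=\frac14f_1^{-1}f$ of $\Sigma^+$ is a multiple of an orthogonal matrix. It fixes a $d$-dimensional subspace, so it is orthogonal. The product $f_1f_3$ is the sum of a two-form and a four-form, and these are traceless on $\Sigma^+$. Therefore

$$
2=\mathrm{tr}\,O\geq d-(8-d)~.
$$

It follows that $d=5$, and that $O=-1$ on the orthogonal three-plane. In particular $N\leq26$.

The background is determined by $f_1$ and this three-plane. Indeed $a=64|f_1|^2$, and $f_3$ is fixed by its action $f_1(4O-1)$ on $\Sigma^+$. A boost and a rotation set $f_1=e^8$. The stabilizer $Spin(7)$ of $e^8$ is transitive on orthonormal triples in $\Sigma^+$, because

$$
Spin(7)/G_2=S^7~,\qquad G_2/SU(3)=S^6~,\qquad SU(3)/SU(2)=S^5~.
$$

So it is transitive on three-planes. Up to the constant value of the dilaton, there is thus at most one non-flat local solution with $N>24$. The IIA plane wave in eq. (4.5) of [7] has 26 Killing spinors, so it is this solution.

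## 7. Discrete quotients

We have found that an $N>24$ background has locally 32, 28 or 26 Killing spinors. A discrete quotient, or any background that is not simply connected, could still lose some of them through monodromy. We show that this cannot happen while more than 24 survive. The argument allows for the $U(1)$ holonomy of the IIB $Spin_c$ structure considered in [4].

The bilinears (2.5) are $U(1)$ invariant. So the fields $K_V$ of (2.8), which are built from global Killing spinors, are globally defined. The same is true in IIA.

### 7.1 Flat backgrounds

If the spacetime is flat, the fluxes vanish and the $K_V$ are parallel. The holonomy of the tangent bundle is then trivial, so the holonomy of $\mathcal D$ consists of phases in IIB and of signs in IIA. It fixes a non-zero spinor, so it is trivial. Thus $N=32$.

### 7.2 Curved backgrounds

A Killing vector field is determined by its value and first derivative at a point. Any two such fields satisfy

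$$
\nabla[Z,Z']=R(Z,Z')-[\nabla Z,\nabla Z']~.\tag{7.1}
$$

Let $Z$ be a Killing vector field defined near $p$. We first show that $[Z,K_V]$ extends to a global Killing vector field. Write $Z=K_{Z(p)}+Z_0$, so that $Z_0(p)=0$. The bracket $[K_{Z(p)},K_V]$ is global. By (7.1), the derivative of $[Z_0,K_V]$ vanishes at $p$. So this bracket equals $K_{V'}$ for some $V'$ and is global too.

Now let $\epsilon$ be a Killing spinor near $p$, and let $\epsilon+\delta$ be its continuation around a loop. For any global Killing spinor $w$, the field $Z=K(w,\epsilon)$ continues to $Z+K(w,\delta)$. Since $[Z,K_V]$ is single valued, $[K(w,\delta),K_V]=0$. Evaluating (7.1) at $p$ gives

$$
R\big(K(w,\delta)(p),V\big)=0\qquad\text{for all }V~.
$$

For $AdS_5\times S^5$ this forces $K(w,\delta)(p)=0$. For the non-flat plane waves, where $A$ is invertible, it forces $K(w,\delta)(p)\in\mathbb Rk$. In both cases there is a spacelike $\mathbb R^8\subset T_pM$ such that

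$$
g\big(K(w,\delta)(p),x\big)=0\qquad\text{for all }x\in\mathbb R^8\text{ and all }w~.
$$

By (2.5) or (6.3), the spinors $x\,\delta(p)$ lie in the annihilator of $W$ under a non-degenerate real pairing. This annihilator has dimension $32-N\leq7$. If $\delta(p)\neq0$, however, these spinors span eight dimensions. Hence $\delta=0$.

Every local Killing spinor is therefore single valued, and $N$ equals the local count of sections five and six. This proves both statements of the introduction.

## 8. Concluding remarks

We have classified the type II backgrounds that preserve more than three quarters of the supersymmetry. The possible values of $N$ are 28 and 32 in IIB, and 26 and 32 in IIA. In particular the largest non-maximal value in IIA is 26. It also follows that IIB backgrounds with only five-form flux are maximally supersymmetric once $N>24$, which improves the bound $N>26$ of [5].

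Both the local and the global results stop at the right place. There are further plane waves with $N=24$ [6], and there are $N=24$ quotients of $AdS_5\times S^5$ with non-trivial $U(1)$ holonomy [21]. At $N=24$ the spaces $E_\theta$ may have dimension eight, and their bilinears need no longer span the tangent space. This happens only if $E_\theta$ is a maximal isotropic subspace for one of the forms $B(\cdot,X\cdot)$, which may be a useful starting point for classifying the $N=24$ backgrounds.

The proof of local symmetry relies on splitting the supersymmetry parameter into two Lorentz invariant halves. No such splitting exists in eleven dimensions, and our results do not settle the corresponding problem there.
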